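# Short proofs of heat kernel estimates for subordinated processes and of their stability in discrete time

Claude

*Autonomous unpublished manuscript*

**Abstract.** Grzywny and Trojan [GT] proved two main results. The first gives sharp heat kernel and Green function estimates for subordinated Markov processes. The second characterizes such heat kernel estimates, for Markov chains, by a cut-off Sobolev inequality. We give short, self-contained proofs of both. The first rests on a three-term inequality for the function $1\wedge v$. The second uses one convex minimization and one barrier function, and needs neither discreteness of the space nor reverse volume doubling.

## 1. Results and earlier work

Throughout, $(M,d,\mu)$ is a metric measure space, $B(x,r)$ is the closed ball, and $V(x,r)=\mu(B(x,r))$. Integrals over $M$ are taken with respect to $\mu$. The symbols $\lesssim$ and $\approx$ hide constants that depend only on the constants in the hypotheses.

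### 1.1 Subordination

The time set $\mathbb T$ is $(0,\infty)$ or $\mathbb N=\{1,2,\dots\}$. Correspondingly, let $I=(0,\infty)$ or $I=[1,\infty)$, and put $s_0=\inf I$. Let $\varphi\ne0$ be a Bernstein function with $\varphi(0)=0$, and with $\varphi(1)=1$ in discrete time. The subordinator $T_t$ is defined by
$$
\mathbb E e^{-\lambda T_t}=e^{-t\varphi(\lambda)}\qquad\text{or}\qquad \mathbb E e^{-\lambda T_t}=\big(1-\varphi(1-e^{-\lambda})\big)^t ,
$$
respectively. In discrete time it is $\mathbb N$-valued. Let $\nu$ be the Lévy measure of $\varphi$ in continuous time, and the law of $T_1$ in discrete time.

For a Markov process with transition density $p(u;x,y)$, put
$$
p_\varphi(t;x,y)=\mathbb E[p(T_t;x,y);\,T_t>0],\qquad G_\varphi(x,y)=\int_{\mathbb T}p_\varphi(t;x,y)\,dt ,
$$
where the integral is a sum in discrete time.

The function $\Psi(a)=1/\varphi(1/a)$ is continuous and strictly increasing. By concavity of $\varphi$, we have $\Psi(b)/\Psi(a)\le b/a$ for $b\ge a$. The scaling conditions of [GT] say that, for $b\ge a$ in $I$,
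$$
\text{(LS)}\quad \frac{\Psi(b)}{\Psi(a)}\gtrsim\Big(\frac ba\Big)^{\alpha_1},\ \ \alpha_1>0;\qquad\qquad
\text{(US)}\quad \frac{\Psi(b)}{\Psi(a)}\lesssim\Big(\frac ba\Big)^{\alpha_2},\ \ \alpha_2<1 .
$$

**Theorem 1.** *Assume* (LS). *Fix $x,y\in M$, a number $s\ge s_0$, and a non-decreasing $W:I\to(0,\infty)$ with $W(2u)\lesssim W(u)$. For $u,t\in\mathbb T$ write $p(u)=p(u;x,y)$ and $\sigma=s\vee\Psi^{-1}(t)$.*

*(a) If $p(u)\lesssim(1\wedge \frac us)/W(u\vee s)$, then $p_\varphi(t;x,y)\lesssim t/(\Psi(\sigma)W(\sigma))$.*

*(b) If $p(u)\gtrsim1/W(u)$ for $u\ge s$, and* (US) *holds, then $p_\varphi(t;x,y)\gtrsim t/(\Psi(\sigma)W(\sigma))$.*

*(c) If $s>0$ and $p(u)\gtrsim1/W(u)$ for $u\ge s$, then $G_\varphi(x,y)\gtrsim\Psi(s)/W(s)$.*

*(d) If $s>0$, $p(u)\lesssim1/W(u\vee s)$, and $W(b)/W(a)\gtrsim(b/a)^\delta$ for $b\ge a$ with $\delta>1$, then $G_\varphi(x,y)\lesssim\Psi(s)/W(s)$. Under* (US), *$\delta>\alpha_2$ suffices. This part needs neither* (LS) *nor the doubling of $W$.*

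For the two-sided estimates, let $f$ be an increasing bijection of $[0,\infty)$, and put
$$
W_x(u)=V(x,f^{-1}(u)),\qquad s=f(d(x,y))\vee s_0 .
$$
The scaling assumptions of [GT] on $V$ and $f$ enter, as they do there, in the form
$$
(b/a)^\delta\lesssim W_x(b)/W_x(a)\lesssim(b/a)^{\delta'}\qquad(b\ge a\text{ in }I), \tag{1}
$$
with $\delta>0$. For $k\ge 0$ consider the condition
$$
\frac{\mathbf 1_{\{u\ge s\}}}{W_x(u)}\lesssim p(u;x,y)\lesssim\frac{(1\wedge u/s)^k}{W_x(u\vee s)} .\tag{H$_k$}
$$
The stable-like hypothesis of [GT] is (H$_1$) with $f(r)=r^\alpha$. Their sub-Gaussian hypothesis implies (H$_k$) for every $k$, because its exponential factor absorbs any power of $s/u$.

**Theorem 2.** *Assume* (1).

*(a) Under* (H$_1$), (LS) *and* (US),
$$
p_\varphi(t;x,y)\approx\min\left\{\frac1{V\big(x,f^{-1}(1/\varphi^{-1}(1/t))\big)},\ \frac{t\,\varphi\big(1/f(d(x,y))\big)}{V(x,d(x,y))}\right\}.\tag{2}
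$$

*(b) Under* (H$_0$) *and* (LS), *if $\delta>1$ then $G_\varphi(x,y)\approx\Psi(s)/W_x(s)$ for $x\neq y$.*

*(c) Under* (H$_2$), *the following are equivalent:*

- *(i)* (LS) *and* (US);
- *(ii) the estimate* (2);
- *(iii) $\int p(u;x,y)\,\nu(du)\approx 1/(\Psi(s)W_x(s))$ whenever $s>0$.*

These statements cover Theorems 3.6, 3.11, 3.12, 3.14, 3.15, 3.19 and Propositions 3.16, 3.18 of [GT]. Their Theorem 3.10 is derived in Remark 5. In discrete time with $f(d(x,y))<1$, part (b) reads $G_\varphi\approx 1/V(x,f^{-1}(1))$, which is what the proof in [GT] gives in that range.

### 1.2 Stability

Now let $M$ be separable, with $0<V(x,r)<\infty$ for $r\ge1$. Let $\psi:[0,\infty)\to[\frac12,\infty)$ be non-decreasing with $\psi(1)=1$. Assume that, for some $\gamma,\beta,\beta'>0$ and all $R\ge r\ge1$,
$$
\frac{V(x,R)}{V(x,r)}\lesssim\Big(\frac Rr\Big)^\gamma,\qquad \Big(\frac Rr\Big)^\beta\lesssim\frac{\psi(R)}{\psi(r)}\lesssim\Big(\frac Rr\Big)^{\beta'}.\tag{3}
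$$
Put
$$
\Phi(x,r)=V(x,r\vee1)\,\psi(r\vee1),\qquad \psi^{-1}(n)=\sup\{r:\psi(r)\le n\}.
$$
Thus $\psi^{-1}(n)\ge1$ and $\psi(\psi^{-1}(n))\approx n$ for $n\in\mathbb N$.

Let $J\ge0$ be a symmetric Borel kernel with $\int J(x,y)\,dy=1$ for all $x$. Let $P$ be its Markov operator, let $h_n$ be the kernel of $P^n$, and put $L=P-\mathrm{Id}$. Define
$$
\Gamma(g)(x)=\tfrac12\int(g(x)-g(y))^2J(x,y)\,dy,\qquad 
\mathcal E_A(g)=\tfrac12\iint_{A\times A}(g(x)-g(y))^2J(x,y)\,dx\,dy,
$$
and $\mathcal E=\mathcal E_M$. We consider four conditions.

**(J)** $J(x,y)\approx1/\Phi(x,d(x,y))$.

**(CS)** For every $\varepsilon>0$ there is $C$ with the following property. For all $x_0\in M$, $R\ge r>0$ and $g\in L^2$, there is a Borel function $\chi$ with $\mathbf 1_{B(x_0,R)}\le\chi\le\mathbf 1_{B(x_0,R+r)}$ and
$$
\int_{B(x_0,R+2r)}g^2\,\Gamma(\chi)\le\varepsilon\iint_{U'\times U}(g(x)-g(y))^2J(x,y)\,dx\,dy+\frac C{\psi(r)}\int_{B(x_0,R+2r)}g^2 .
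$$
Here $U=\{R\le d(x_0,\cdot)\le R+r\}$ and $U'=\{R-r\le d(x_0,\cdot)\le R+2r\}$.

**(LC)** There is $K$ such that, for all $x\in M$ and $r\ge1$, some Borel function $\zeta_{x,r}$ satisfies
$$
\mathbf 1_{B(x,r)}\le\zeta_{x,r}\le\mathbf 1_{B(x,8r)},\qquad |L\zeta_{x,r}|\le K/\psi(r).
$$

**(HK)** For all $n\in\mathbb N$ and $x,y\in M$,
$$
h_n(x,y)\approx\min\Big\{\frac1{V(x,\psi^{-1}(n))},\frac n{V(x,d(x,y))\,\psi(d(x,y))}\Big\}.
$$
Equivalently, $h_n(x,y)\approx n/\Phi\big(x,\psi^{-1}(n)\vee d(x,y)\big)$.

**Theorem 3.** *Under* (3),
$$
\text{(J) and (CS)}\iff\text{(J) and (LC)}\iff\text{(HK)}.
$$

In particular, (HK) persists when $J$ is replaced by a comparable symmetric Markov kernel.

Theorem 3 contains [GT, Theorem 4.18]. There $M$ is uniformly discrete and doubling, so $\Phi(x,r)\approx V(x,r)\psi(r)$ for all $r\ge0$, and (J), (CS), (HK) are exactly their conditions.

### 1.3 Earlier proofs, and what is new

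**Subordination.** Special cases precede [GT]; see [BSS, BKKL, CŠ]. The proof in [GT] uses Tauberian lemmas, Fourier analysis of an auxiliary Gaussian walk, a heat kernel theorem for Lévy processes, renewal estimates, and an annulus argument.

We replace these by Chebyshev's inequality and Lemma 4. The lower bound in Theorem 1(b) needs neither reverse doubling nor an upper bound on $p$. Related tail estimates for subordinators appear in [Mi, CKKW]. The two integral criteria used for Theorem 2(c) are those of [GT].

**Stability.** Earlier discrete-time results are due to Bass and Levin [BL] and to Murugan and Saloff-Coste [MS1, MS2]. The paper [MS2] treats polynomial volume growth and $\psi(r)=r^\beta$ by Davies' method. The continuous-time theorem is due to Chen, Kumagai and Wang [CKW] and to Grigor'yan, Hu and Hu [GHH]. Malmquist [Ma] extended it to spaces with atoms by reduction to [CKW]. Murugan [Mu] recently derived the cut-off Sobolev inequality from a capacity bound. His result simplifies the hypothesis, but relies on the earlier proofs to reach the heat kernel estimates.

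The proof in [GT] passes to continuous time and adapts much of [CKW]: Faber–Krahn and mean value inequalities, exit times, truncated forms, and Meyer's decomposition. It then proves a parabolic Harnack inequality in order to return to discrete time.

Our proof uses none of these tools. What is new is the route through (LC). Section 4 obtains (LC) by minimizing the energy plus an $L^1$ penalty. Section 5 deduces both bounds in (HK), on and off the diagonal at once, from a single barrier. The introduction of [GT] asks whether uniform discreteness can be dropped. For the heat kernel estimates, with (J) formulated as above, Theorem 3 shows that it can.

Several ideas come from elsewhere:

- Compact support for solutions of variational inequalities goes back to Brezis [Br], and energy proofs of it are developed in [ADS].
- Obstacle problems were used to build cut-off functions with bounded Laplacian in [GM].
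- Weights with $|Lw|\lesssim w$ appear in [BV]. Our upper bound is a nonlinear maximum principle in the spirit of [CV], and our lower bound resembles the barrier argument of [Si].
- Section 6 streamlines the known construction of [AB, MS2].

No result from these papers is assumed below.

## 2. Proofs of Theorems 1 and 2

For $a\in I$ and $t\in\mathbb T$,
$$
1-t/\Psi(a)\le\mathbb E e^{-T_t/a}\le e^{-t/(2\Psi(a))}.
$$
This is clear in continuous time. In discrete time, use Bernoulli's inequality and $\frac12\varphi(\lambda)\le\varphi(1-e^{-\lambda})\le\varphi(\lambda)$ for $\lambda\le1$. Since $\frac12(1\wedge v)\le1-e^{-v}\le1\wedge v$, we obtain
$$
\mathbb E\Big(1\wedge\frac{T_t}a\Big)\le\frac{2t}{\Psi(a)},\qquad 
\mathbb E\Big(1\wedge\frac{T_t}a\Big)\ge\frac t{4\Psi(a)}\ \text{ if }t\le\Psi(a).\tag{4}
$$
Chebyshev's inequality gives
$$
\mathbb P(T_t\le a)\le e^{1-t/(2\Psi(a))}.\tag{5}
$$

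**Lemma 4.** *Assume* (LS) *and* (US). *Let $a\in I$, and let $\pi$ be a measure on $[0,\infty)$ such that*
$$
N(b):=\int(1\wedge u/b)\,\pi(du)\approx1/\Psi(b)\qquad\text{for all }b\ge a .
$$
*Then $\pi([a,K^2a])\gtrsim1/\Psi(a)$ for some constant $K$.*

*Proof.* For $K\ge1$ and $v\ge0$,
$$
1\wedge\frac vK\le\frac{1\wedge v}K+\mathbf 1_{[1,K^2]}(v)+\Big(1\wedge\frac v{K^2}\Big).
$$
Indeed, the three terms handle $v<1$, $1\le v\le K^2$ and $v>K^2$, respectively. Put $v=u/a$ and integrate:
$$
\pi([a,K^2a])\ge N(Ka)-\frac{N(a)}K-N(K^2a)\ge\big(1-CK^{\alpha_2-1}-CK^{-\alpha_1}\big)N(Ka).
$$
Now fix $K$ large. ∎

By (4), the lemma applies to $\pi=t^{-1}\mathbb P(T_t\in\cdot)$. It gives
$$
\mathbb P(a\le T_t\le K^2a)\gtrsim t/\Psi(a)\qquad\text{whenever }t\le\Psi(a).\tag{6}
$$

**Proof of Theorem 1.** Put $\tau=\Psi^{-1}(t)\in I$.

(a) If $s\ge\tau$, use $p(u)\lesssim(1\wedge u/s)/W(s)$ and (4).

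If $s<\tau$, use $p(u)\lesssim1/W(u)$. By (5) and (LS), $\mathbb P(T_t\le2^{-k}\tau)\le e^{1-c2^{k\alpha_1}}$; this probability is zero if $2^{-k}\tau\notin I$. Splitting $(0,\tau]$ dyadically and using the doubling of $W$, we get
$$
p_\varphi(t;x,y)\lesssim\frac1{W(\tau)}\Big(1+\sum_{k\ge0}C^{k+1}e^{-c2^{k\alpha_1}}\Big)\lesssim\frac1{W(\tau)}=\frac{t}{\Psi(\tau)W(\tau)}.
$$

(b) We have $p(u)\gtrsim1/W(\sigma)$ for $u\in[\sigma,K^2\sigma]$. Apply (6) with $a=\sigma$.

(c) By (LS), choose a constant $K$ with $\Psi(Ks)\ge32\Psi(s)$. For $t\in[6\Psi(s),8\Psi(s)]$, (4) and (5) give
$$
\mathbb P(s<T_t\le Ks)\ge1-e^{-2}-\tfrac12>\tfrac13 .
$$
So $p_\varphi(t;x,y)\gtrsim1/W(s)$ for these $t$, and we integrate over them. In discrete time $\Psi(s)\ge1$, so the interval contains at least $\Psi(s)$ integers.

(d) By (5), $\int_{\mathbb T}\mathbb P(T_t\le a)\,dt\le2e\Psi(a)$. Hence
$$
G_\varphi(x,y)\lesssim\sum_{k\ge0}\frac{\Psi(2^{k+1}s)}{W(2^ks)}\lesssim\frac{\Psi(s)}{W(s)}\sum_{k\ge0}2^{k(1-\delta)} .
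$$
Under (US), the exponent $1-\delta$ improves to $\alpha_2-\delta$. ∎

**Remark 5.** Theorem 3.10 of [GT] assumes (LS), (US) and the following conditions at a fixed point $x$.

- $\int_{B(x,r)^c}p(u;x,y)\,dy\lesssim uF(r)$, where $F$ is non-increasing, $1/F(r)\in I$, and $F(\lambda r)\lesssim\lambda^{-\delta}F(r)$ for $\lambda\ge1$.
- $p(u;x,y)\ge g(u,d(x,y))$, where $g(u,\cdot)$ is non-increasing.
- $\int_{B(x,r)^c}g(u,d(x,y))\,dy\ge c_0$ whenever $uF(r)\ge1$.

Let $a=1/F(r)$ and $u\in[a,K^2a]$. For a large constant $\lambda$, the complement of $B(x,\lambda r)$ contributes at most $c_0/2$ to the last integral. Hence $g(u,r)V(x,\lambda r)\ge c_0/2$. By (6),
$$
p_\varphi(t;x,y)\gtrsim \frac{t\,\varphi(F(r))}{V(x,\lambda r)}\qquad\text{if }r\ge d(x,y)\text{ and }t\varphi(F(r))\le1 .
$$
The choice $r=d(x,y)\vee F^{-1}(\varphi^{-1}(1/t))$ gives that theorem.

**Proof of Theorem 2.** The two terms in (2) are the values of the non-increasing function $t/(\Psi W_x)$ at $\Psi^{-1}(t)$ and at $f(d(x,y))$. So Theorem 1 gives (a), (b), and (i)⇒(ii).

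*(i)⇒(iii).* In discrete time, (iii) is the case $t=1$ of (ii). In continuous time, (US) forces the drift $\lim_{\lambda\to\infty}\varphi(\lambda)/\lambda$ to vanish, so $\int(1\wedge u/b)\,\nu(du)\approx1/\Psi(b)$. This gives the upper bound in (iii), and Lemma 4 with $\pi=\nu$ gives the lower bound.

*(ii) or (iii) implies (i).* Fix $a\in I$. Under (iii), take $\pi=\nu$. Under (ii), we may assume that time is continuous, and we take $\pi=t^{-1}\mathbb P(T_t\in\cdot)$ with $t=\Psi(a)$. In both cases $\int(1\wedge u/b)\,\pi(du)\le2/\Psi(b)$ for $b\in I$.

By (1), for every $v\ge a$ there is $y$ with $v<f(d(x,y))\le Cv$. The assumed lower bound at this $y$, together with (H$_2$) and (1), yields
$$
\frac1{\Psi(v)}\lesssim\int\min\{(u/v)^2,(v/u)^\delta\}\,\pi(du).
$$
Integrate this against $dv/v$ over $(a,\infty)$, and against $dv$ over $(a,b)$:
$$
\int_a^\infty\frac{dv}{v\Psi(v)}\lesssim\int\Big(1\wedge\frac ua\Big)\pi(du)\lesssim\frac1{\Psi(a)},\qquad
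\int_a^b\frac{dv}{\Psi(v)}\lesssim\int(u\wedge b)\,\pi(du)\lesssim\frac b{\Psi(b)} .
$$
Here $a\in I$ is arbitrary. Both $\Psi(v)$ and $v/\Psi(v)$ are non-decreasing, and $\Psi(1)=1$ in discrete time. Therefore, on $I$,
$$
F_1(b):=\int_b^\infty\frac{dv}{v\Psi(v)}\approx\frac1{\Psi(b)},\qquad F_2(b):=s_0+\int_{s_0}^b\frac{dv}{\Psi(v)}\approx\frac b{\Psi(b)} .
$$
Thus $-bF_1'\ge cF_1$ and $bF_2'\ge cF_2$ for some $c\in(0,\frac12)$. So $b^cF_1$ is non-increasing and $b^{-c}F_2$ is non-decreasing. This gives (LS) with $\alpha_1=c$ and (US) with $\alpha_2=1-c$. ∎

## 3. Three elementary facts

The rest of the paper proves Theorem 3. First, (3) gives
$$
\Phi(x,r)\approx\Phi(y,r')\qquad\text{if }r\approx r'\text{ and }d(x,y)\lesssim r .
$$
We use this without comment. Second, summing over dyadic annuli gives
$$
\int_{B(x,r)^c}\frac{dy}{\Phi(x,d(x,y))}\lesssim\frac1{\psi(r)}\qquad(r>0).\tag{7}
$$
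Third, for bounded $u$ and $g\in L^2$,
$$
\mathcal E(gu)+\int g^2u\,Lu=\tfrac12\iint u(x)u(y)(g(x)-g(y))^2J(x,y)\,dx\,dy.\tag{8}
$$
To see this, integrate the following identity against $\frac12J$ and use the symmetry of $J$:
$$
\big((gu)(x)-(gu)(y)\big)^2-u(x)u(y)\big(g(x)-g(y)\big)^2=\big(u(x)-u(y)\big)\big((g^2u)(x)-(g^2u)(y)\big).
$$

## 4. (J) and (CS) imply (LC)

We first replace the $L^2$ norm in (CS) by an $L^1$ norm.

**Lemma 6.** *For every $\varepsilon>0$ there are $C_\varepsilon,\rho_\varepsilon\ge1$ with the following property. Let $\rho\ge\rho_\varepsilon$, let $B=B(x,4\rho)$, and let $u\ge0$ be bounded. Then some $\chi$ with $\mathbf 1_{B(x,\rho)}\le\chi\le\mathbf 1_{B(x,2\rho)}$ satisfies*
$$
\int_{B(x,3\rho)}u^2\,\Gamma(\chi)\le\varepsilon\,\mathcal E_B(u)+\frac{C_\varepsilon}{\Phi(x,4\rho)}\Big(\int_Bu\Big)^2 .
$$

*Proof.* Apply (CS) with $\varepsilon/4$, $R=r=\rho$ and $g=u\mathbf 1_B$. It bounds the left side by
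$$
\frac\varepsilon2\,\mathcal E_B(u)+\frac{C(\varepsilon)}{\psi(\rho)}\int_{B(x,3\rho)}u^2 .
$$
Let $0<\delta\le1$ and $\rho\ge1/\delta$. For $y\in B(x,3\rho)$, Jensen's inequality gives
$$
u(y)^2\le\frac2{V(y,\delta\rho)}\int_{B(y,\delta\rho)}(u(y)-u(z))^2\,dz+\frac2{V(y,\delta\rho)^2}\Big(\int_Bu\Big)^2 .
$$
In the first term, $1/V(y,\delta\rho)\lesssim\psi(\delta\rho)J(y,z)$ by (J). In the second, $V(y,\delta\rho)\gtrsim\delta^\gamma\mu(B)$. Integrating in $y$ gives
$$
\frac1{\psi(\rho)}\int_{B(x,3\rho)}u^2\lesssim\delta^\beta\mathcal E_B(u)+\frac{\delta^{-2\gamma}}{\Phi(x,4\rho)}\Big(\int_Bu\Big)^2 .
$$
Choose $\delta$ small in terms of $\varepsilon$, and put $\rho_\varepsilon=1/\delta$. ∎

The next lemma is the key step. It shows that a function with $Lu$ large wherever $u>0$ must vanish exactly.

**Lemma 7.** *There is $\eta>0$ with the following property. Let $r\ge1$ and $\lambda>0$. Let $u:M\to[0,1]$ be Borel, with $Lu\ge\lambda$ on $B(x,r)\cap\{u>0\}$. If*
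$$
\frac1{\lambda\psi(r)}+\frac{\mathcal E(u)}{\lambda^2\Phi(x,r)}\le\eta,\tag{9}
$$
*then $u(x)=0$.*

*Proof.* Put $r_k=4^{-k}r$, $B_k=B(x,r_k)$ and $\Phi_k=\Phi(x,r_k)$. By (3), $\Phi_k\le D\Phi_{k+1}$ for a constant $D$. Fix $\varepsilon=1/(8D)$, and let $m\ge0$ be the first index with $r_{m+1}<\rho_\varepsilon$. We claim that, if $\eta$ is small, then
$$
Y_k:=\frac1{\lambda^2\Phi_k}\Big(\mathcal E_{B_k}(u)+\lambda\int_{B_k}u\Big)\le2^{-k}\eta\qquad(0\le k\le m).
$$
For $k=0$ this follows from (9) and $u\le1$.

Suppose the claim holds up to some $k\le m$. Split $M$ into $B_0^c$, the annuli $B_j\setminus B_{j+1}$ with $j<k$, and $B_k$. By (7) and $\int_{B_j}u\le\lambda\Phi_jY_j$,
$$
\int\frac{u(z)\,dz}{\Phi(x,r_k\vee d(x,z))}\lesssim\frac1{\psi(r)}+\lambda\sum_{j\le k}Y_j\le3\lambda\eta .\tag{10}
$$

If $k<m$, take $\chi$ from Lemma 6 with $\rho=r_{k+1}$. For $y\in B(x,2\rho)$ and $z\notin B(x,3\rho)$ we have $d(y,z)\approx r_k\vee d(x,z)$. So, for small $\eta$, (J) and (10) give
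$$
\int_{B(x,3\rho)^c}u(z)J(y,z)\,dz\le\lambda/2\qquad(y\in B(x,2\rho)).
$$
Apply (8) with $g=\chi$. On its right side, use $2u(y)u(z)\le u(y)^2+u(z)^2$ when both points lie in $B(x,3\rho)$, and the last display otherwise. On its left side, use $uLu\ge\lambda u$ on $B(x,r)$. We get
$$
\mathcal E(\chi u)+\lambda\int\chi^2u\le\int_{B(x,3\rho)}u^2\,\Gamma(\chi)+\frac\lambda2\int\chi^2u .
$$
Since $\chi=1$ on $B_{k+1}$, Lemma 6 turns this into
$$
\tfrac12\lambda^2\Phi_{k+1}Y_{k+1}\le\lambda^2\Phi_k\big(\varepsilon Y_k+C_\varepsilon Y_k^2\big).
$$
If $C_\varepsilon\eta\le\varepsilon$, then $Y_{k+1}\le4D\varepsilon Y_k=Y_k/2$. This proves the claim.

Finally, $r_m<4\rho_\varepsilon$, so $J(x,z)\lesssim1/\Phi(x,r_m\vee d(x,z))$ for all $z$. By (10) with $k=m$,
$$
Lu(x)\le Pu(x)\le C\lambda\eta<\lambda
$$
for small $\eta$. Hence $u(x)=0$. ∎

**Proof of (LC).** Fix $x\in M$ and $r\ge1$. Apply (CS) with $\varepsilon=1$, both radii equal to $2r$, and $g=\mathbf 1_{B(x,6r)}$. The double integral vanishes, so we obtain $\chi$ with
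$$
\mathbf 1_{B(x,2r)}\le\chi\le\mathbf 1_{B(x,4r)},\qquad \mathcal E(\chi)\le2\int_{B(x,6r)}\Gamma(\chi)\lesssim\frac{V(x,r)}{\psi(r)} .
$$
Let $\lambda=K/\psi(r)$, with $K$ to be chosen. We minimize over $L^2$ the functional
$$
\mathcal F(\zeta)=\mathcal E(\zeta)+2\lambda\int|\zeta-\chi| .
$$
Truncation to $[0,1]$ does not increase $\mathcal F$, so there is a $[0,1]$-valued minimizing sequence. It is bounded in $L^1$, hence in $L^2$. The functional is convex and, by Fatou's lemma, lower semicontinuous. So weak compactness gives a minimizer $\zeta$ with values in $[0,1]$. It satisfies $\mathcal E(\zeta)\le\mathcal F(\chi)=\mathcal E(\chi)$.

The derivative of $\mathcal E$ at $\zeta$ in a direction $v\in L^1\cap L^2$ is $-2\int v\,L\zeta$. Minimality therefore gives, almost everywhere,
$$
|L\zeta|\le\lambda,\qquad L\zeta=\lambda\ \text{ on }\{\zeta>\chi\},\qquad L\zeta=-\lambda\ \text{ on }\{\zeta<\chi\}.\tag{11}
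$$
Equivalently, $\zeta(y)$ is the point of $[P\zeta(y)-\lambda,P\zeta(y)+\lambda]$ nearest to $\chi(y)$. Redefine $\zeta$ by this rule on the exceptional null set. This leaves $P\zeta$ unchanged and keeps $0\le\zeta\le1$. Now (11) holds everywhere.

We apply Lemma 7 in two situations.

- If $y\in B(x,r)$, then $\chi=1$ on $B(y,r)$. Take $u=1-\zeta$ on this ball.
- If $d(x,y)>8r$, then $\chi=0$ on $B(y,d(x,y)/2)$. Take $u=\zeta$ on this ball.

In both cases, (11) gives $Lu=\lambda$ at those points of the ball where $u>0$. In both cases, the radius $r'$ of the ball satisfies $r'\ge r$ and $\Phi(y,r')\gtrsim\Phi(x,r)$. So the left side of (9) is at most $1/K+C/K^2$.

For a large constant $K$, Lemma 7 gives $u(y)=0$. Thus $\zeta=1$ on $B(x,r)$, $\zeta=0$ outside $B(x,8r)$, and $|L\zeta|\le K/\psi(r)$. ∎

## 5. (J) and (LC) imply (HK)

For $n=1$, (HK) is (J). Fix $n\ge2$ and put $r=\psi^{-1}(n)$.

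### The barrier

For $x\in M$ define
$$
w_x=n\sum_{R\in\{r,2r,4r,\dots\}}\frac{\zeta_{x,R}}{\Phi(x,R)} .
$$
The series converges uniformly. We claim that, for a constant $A$,
$$
w_x(y)\approx\frac n{\Phi(x,r\vee d(x,y))},\qquad |Lw_x|\le\frac An\,w_x .\tag{12}
$$
Write $d=d(x,y)$. We have $\zeta_{x,R}(y)=0$ for $R<d/8$ and $\zeta_{x,R}(y)=1$ for $R\ge d$. The coefficients decay geometrically by (3), so the first assertion follows.

We always have $|L\zeta_{x,R}(y)|\le K/\psi(R)\lesssim1/n$. If $R<d/16$, then (J) also gives
$$
|L\zeta_{x,R}(y)|=P\zeta_{x,R}(y)\lesssim V(x,R)/\Phi(x,d).
$$
Therefore
$$
|Lw_x(y)|\lesssim\sum_{R\ge d/16}\frac1{\Phi(x,R)}+\frac1{\Phi(x,d)}\sum_{R<d/16}\frac n{\psi(R)}\lesssim\frac1{\Phi(x,r\vee d)},
$$
where the second sum is empty unless $d>r$. This proves (12).

Fix $x$, and write $w=w_x$ and $u_m=h_m(x,\cdot)$. By symmetry, $u_{m+1}=Pu_m$. We must show that $u_n\approx w$.

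### The lower bound

Choose $R\ge r$ with $R\approx r$ and $Kn/\psi(R)\le\frac12$. Put $B=B(x,8R)$. For $1\le m\le n$,
$$
\int_Bu_m\ge P^m\zeta_{x,R}(x)\ge1-\frac{mK}{\psi(R)}\ge\frac12 .
$$
By (12) and (J), there are constants $C,c>0$ with
$$
\int_Bw\le C,\qquad J(y,z)\ge\frac cn\,w(y)\quad(y\in M,\ z\in B).
$$
The second inequality holds because $d(y,z)\lesssim r\vee d(x,y)$.

Suppose that $u_m\ge aw$ for some $a\ge0$. Then
$$
u_{m+1}=aPw+P(u_m-aw)\ge\Big[a-\frac{Aa}n+\frac cn\Big(\frac12-Ca\Big)\Big]w .
$$
Fix $\kappa>0$ with $c/2-(A+cC)\kappa\ge\kappa$. If $a\le\kappa$, the bracket is at least $a+\kappa/n$. Also $u_1=J(\cdot,x)\ge(\kappa/n)w$. By induction, $u_m\ge(\kappa m/n)w$ for all $m\le n$. In particular, $u_n\ge\kappa w$.

### The upper bound

Put $q=1+A/n$, so that $Pw_y\le qw_y$ for all $y$, and $q^n\le e^A$. By (12), $w_y\approx1/V(y,r)$ on $B(y,r)$, and $w_y(x)\approx w(y)$. This gives the upper bound on average: for $1\le m\le n$ and $y\in M$,
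$$
\frac1{V(y,r)}\int_{B(y,r)}u_m\lesssim P^mw_y(x)\le e^Aw_y(x)\lesssim w(y).\tag{13}
$$

To make it pointwise, put
$$
b_m=q^{-m}\sup_M\frac{u_m}w>0 .
$$
The sequence $(b_m)$ is non-increasing, since $Pw\le qw$. By (J) and (12), $b_1\le C_0r^\gamma$ for a constant $C_0$. It suffices to show that $b_n\lesssim1$.

Let $1\le m<n$ and $1\le\rho\le r$. The function $v=b_mq^mw-u_m$ is non-negative, so (J) gives
$$
b_mq^{m+1}w(y)-u_{m+1}(y)\ge Pv(y)\gtrsim\frac1{\psi(\rho)}\cdot\frac1{V(y,\rho)}\int_{B(y,\rho)}v .\tag{14}
$$
Since $w\approx w(y)$ on $B(y,r)$, (13) and (3) give
$$
\frac1{V(y,\rho)}\int_{B(y,\rho)}v\ge\big(c_1b_m-C_1(r/\rho)^\gamma\big)w(y).\tag{15}
$$

Let $\Lambda=C_0\vee(2C_1/c_1)$. If $b_n\le\Lambda$, we are done. Otherwise $\Lambda<b_m\le\Lambda r^\gamma$ for all $m\le n$, and we may take
$$
\rho=r(\Lambda/b_m)^{1/\gamma}\in[1,r].
$$
The right side of (15) is then at least $\frac12c_1b_mw(y)$. Moreover, $1/\psi(\rho)\gtrsim b_m^\theta/n$ with $\theta=\beta/\gamma$. So (14) yields
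$$
b_{m+1}\le b_m\big(1-c_2b_m^\theta/n\big).
$$
Since $(1-t)^{-\theta}\ge1+\theta t$ for $0\le t<1$, this implies
$$
b_{m+1}^{-\theta}\ge b_m^{-\theta}+\theta c_2/n .
$$
Summing over $1\le m<n$ gives $b_n^{-\theta}\ge\theta c_2/2$. Hence $b_n\lesssim1$. ∎

## 6. (HK) implies (J) and (CS)

Condition (J) is the case $n=1$ of (HK). To prove (CS), fix $x_0$, $R\ge r>0$, and an integer $N\ge8/\varepsilon$. Put
$$
\ell=d(x_0,\cdot),\qquad \rho=\frac r{3N+2},\qquad t_i=R+3i\rho\quad(1\le i\le N).
$$
By (HK) and (7), there is a constant $c>0$ such that $P^k\mathbf 1_{B(x,\rho/2)^c}(x)\le\frac13$ for all $x$ and all $0\le k\le c\psi(\rho)$. With $n=\lceil c\psi(\rho)\rceil$, define
$$
A_i=\{|\ell-t_i|\le3\rho/2\},\qquad v_i=\Big(\frac3n\sum_{k=0}^{n-1}P^k\mathbf 1_{A_i}-1\Big)_+ .
$$
These functions have the following properties.

- $0\le v_i\le2$, and $v_i\ge1$ where $|\ell-t_i|\le\rho$.
- $v_i=0$ where $|\ell-t_i|>2\rho$, and in particular outside $U$.
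- $Lv_i\ge-3/n$. Indeed, the sum telescopes under $L$, and taking the positive part preserves this lower bound.

Let $g\in L^2$, and let $Q$ be the double integral in (CS). By (8),
$$
\mathcal E(gv_i)\le2Q+\frac6n\int_Ug^2 .
$$
Next, we have
$$
g(x)\big(v_i(x)-v_i(y)\big)=\big((gv_i)(x)-(gv_i)(y)\big)-v_i(y)\big(g(x)-g(y)\big).
$$
Squaring and integrating gives
$$
\int_{U'}g^2\,\Gamma(v_i)\le2\mathcal E(gv_i)+4Q\le8Q+\frac{12}n\int_Ug^2 .\tag{16}
$$

Define $\chi_i=1$ on $\{\ell\le t_i\}$ and $\chi_i=1\wedge v_i$ elsewhere, and let $\chi=\frac1N\sum_i\chi_i$. Then $\chi_i=1$ on $\{\ell\le t_i+\rho\}$ and $\chi_i=0$ on $\{\ell>t_i+2\rho\}$. Hence $\mathbf 1_{B(x_0,R)}\le\chi\le\mathbf 1_{B(x_0,R+r)}$.

Suppose that $d(x,y)\le\rho$ and $\chi_i(x)\ne\chi_i(y)$. Then $\ell(x)$ and $\ell(y)$ both lie in $(t_i,t_i+3\rho]$. This determines $i$, forces $x\in U'$, and gives $|\chi_i(x)-\chi_i(y)|\le|v_i(x)-v_i(y)|$. Using (7) for jumps longer than $\rho$, we conclude that
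$$
\Gamma(\chi)\le\frac{\mathbf 1_{U'}}{N^2}\sum_{i=1}^N\Gamma(v_i)+\frac C{\psi(\rho)} .
$$
Together with (16), this gives
$$
\int_{B(x_0,R+2r)}g^2\,\Gamma(\chi)\le\frac8N\,Q+\frac{C'}{\psi(\rho)}\int_{B(x_0,R+2r)}g^2 .
$$
Since $8/N\le\varepsilon$ and $\psi(r)\le C_N\psi(\rho)$, this is (CS). Sections 4–6 together prove Theorem 3. ∎
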